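\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\Chow}{\mathbf{Chow}_\infty}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
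\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{A short construction of the Chow weight structure for quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aranha and Chowdhury that geometric motives over $[X/G]$ carry a weight structure whose heart is the category of Chow motives. Here $X$ is quasi-projective over a field of characteristic $0$, $G$ is an affine algebraic group, and the coefficient ring is arbitrary. The proof rests on one cofiber sequence, obtained by deleting the graph of a morphism from a product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weight structures are due to Bondarko \cite{Bon10} and Pauksztello \cite{Pau08}. For motives over a scheme, the Chow weight structure was constructed with rational coefficients in \cite{Heb,Bon14} and with more general coefficients in \cite{BI}. Jin \cite{Jin} identified its rational heart with the relative Chow motives of Corti and Hanamura \cite{CH}. The equivariant problem was raised in \cite[Rem.~II.4.15]{SVW} and \cite[Rem.~4.8]{ES}, and solved by Aranha and Chowdhury \cite{AC}. In this note we give a simpler proof of their two main theorems.

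\begin{introthm}\label{A}
Let $k$ be a field of characteristic $0$, let an affine algebraic group $G$ act on a quasi-projective $k$-scheme $X$, and put $\cX=[X/G]$. For every commutative ring $\Lambda$ there is a bounded weight structure on $\DM_{\gm}(\cX,\Lambda)$ whose heart is the $\infty$-category $\Chow(\cX,\Lambda)$ of Chow motives.
\end{introthm}

The heart has the expected description by algebraic cycles.

\begin{introthm}\label{B}
Under the same hypotheses, the homotopy category of $\Chow(\cX,\Lambda)$ is equivalent to the category $\CHM(\cX,\Lambda)$ of classical Chow motives (Definition~\ref{def:CHM}).
\end{introthm}

We do not require $k$ to be algebraically closed or the action to be linearized. The idea is the following. Let $f:Y\to X$ be equivariant, with $Y$ smooth of dimension $d$, and let $\gamma$ be its graph. However singular $f$ and $X$ may be, $Y\times X$ is smooth over $X$, and localization gives a cofiber sequence
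\[
M_X\bigl(Y\times X-\gamma(Y)\bigr)\longrightarrow M_X(Y\times X)\longrightarrow f_!1_Y(d)[2d].
\]
Hence Chow motives are geometric. The same sequence identifies the maps between the Chow motives of $Y$ and $Z$ with motivic cohomology of the \emph{smooth} variety $Y\times Z$, with supports in $Y\times_XZ$. From this one reads off both connectivity and the composition law. That Chow motives generate is an induction on dimension which uses only localization and resolution of singularities.

In \cite{AC}, Chow motives are shown to be geometric by first proving that $\DM_{\gm}$ is stable under projective push-forward. That step combines Artin algebraization for pairs \cite{AHLHR}, the equivariant Jouanolou trick, and stratifications by stacks with the resolution property. Generation is then deduced from cdh descent, and connectivity from absolute purity and a computation of Borel--Moore homology along a \v{C}ech nerve. None of these steps is needed below. (The stability results of \cite[\S4.1]{AC} concern more general stacks, and we do not reprove them in that generality.)

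The closest later work known to us is Landim's adaptation of \cite{AC} to $K$-motives \cite{Lan}. In the proof of \cite[Lem.~3.7]{Lan} he sees that $f_!1$ is geometric, for $f$ projective, by deleting the source of $f$ from a projective bundle. Our cofiber sequence is a variant of this argument, and both are forms of Alexander duality. In \cite{Lan} generation still goes through cdh excision, and connectivity comes from a result on $G$-theory that has no bearing on $\DM$. What we add is that a single such presentation also computes the mapping spectra and their composition. The other ingredients are standard. The induction on dimension is familiar from the Grothendieck ring of varieties \cite{Bit}. The approximation of $BG$ comes from \cite{Tot,EG}; for its motivic form see \cite[Thm.~2.2.10]{RS} and \cite[\S12]{KR}. The convolution formula is modelled on \cite[\S8.6]{CG} and \cite{CH,Jin}, and its equivariant version is indicated in \cite{ES}.

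Section~\ref{s:DM} lists the results we quote. Section~\ref{s:gm} proves generation and Section~\ref{s:map} proves connectivity. Theorem~\ref{A} is deduced in Section~\ref{s:w}, and Theorem~\ref{B} is proved in Section~\ref{s:mot}.

\subsection{Notation}
We fix $k$, $G$, $X$ and $\Lambda$ as in Theorem~\ref{A}. A \emph{$G$-variety} is a quasi-projective $k$-scheme with an action of $G$, possibly reducible or non-reduced. Morphisms of $G$-varieties are equivariant, their subschemes are invariant, and unadorned products are over $k$. A smooth variety or morphism is a disjoint union of invariant pieces of constant (relative) dimension, and we tacitly work piece by piece. A morphism of stacks is \emph{quasi-projective} (resp.\ \emph{projective}) if it factors through an immersion (resp.\ a closed immersion) into $\bP(\mathcal E)$ for a coherent sheaf $\mathcal E$ on the target. We write $\tw n=(n)[2n]$, and $\Map$ for mapping spectra. A \emph{thick} subcategory is a full stable subcategory closed under retracts.

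\section{DM for quotient stacks}\label{s:DM}

For a scheme $T$ of finite type over $k$, let $\DM(T,\Lambda)$ be the $\infty$-category of modules over the motivic Eilenberg--MacLane spectrum $H\Lambda_T$. For a quotient stack $\cY$,
\begin{equation}\label{eq:lim}
\DM(\cY,\Lambda)=\varprojlim_{T\to\cY}\DM(T,\Lambda),
\end{equation}
where $T$ runs over the affine schemes smooth over $\cY$ and the transition functors are the $*$-pull-backs. This is the lisse extension. It agrees with the usual category on schemes, and with the limit along a Nis-loc atlas used in \cite{AC}; see \cite{Cho} and \cite[\S12]{KR}. For a $G$-variety $Y$ we put $\DM_G(Y)=\DM([Y/G],\Lambda)$.

We use the six operations for separated representable morphisms of finite type between quotient stacks. See \cite{CD15,CD19} for schemes, \cite{Cho,Kha} for stacks, and \cite[Rem.~1.7]{AKLPR} for the orientation. The properties we need are these.
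\begin{enumerate}
\item[(D1)] There are adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$, compatible with composition. The functor $f^*$ is symmetric monoidal, $f_!$ satisfies base change and the projection formula, and $f_!=f_*$ for proper $f$.
\item[(D2)] If $p$ is smooth of relative dimension $d$, then $p^*$ has the left adjoint $p_\#\simeq p_!\tw d$, compatibly with composition and base change. We call the counit $\tr:p_!p^*\tw d\to\mathrm{id}$ the \emph{trace}.
\item[(D3)] For a closed immersion $i$ with open complement $j$ there is a cofiber sequence $j_!j^*\to\mathrm{id}\to i_*i^*$.
\item[(D4)] Pull-back to a vector bundle is fully faithful.
\end{enumerate}

For a closed subscheme $i:W\to P$ of a $G$-variety we write $1_W$ also for $i_*1_W$. By (D3) this object depends only on the underlying closed set. Put
\[
\Gamma^G_W(P,n)=\Map_{\DM_G(P)}(1_W,1_P\tw n),
\]
and omit $G$ when it is trivial. This is motivic cohomology with supports. We quote three classical results.

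\begin{Theorem}[Voevodsky, Bloch; {\cite[Thm.~19.1]{MVW}}, \cite{Blo}]\label{t:VB}
Let $T$ be a smooth quasi-projective $k$-scheme and $W\subset T$ a closed subscheme. For all integers $j,n$ there are isomorphisms
\[
\CH_{\dim T-n}(W,j)_\Lambda\cong\pi_j\Gamma_W(T,n),
\]
compatible with smooth pull-back, with enlarging $W$ and with change of coefficients. The left side is the homology of Bloch's cycle complex tensored with $\Lambda$. In particular $\Gamma_W(T,n)$ is connective, and it is zero if $W$ has codimension $>n$.
\end{Theorem}

\begin{Theorem}[Sumihiro \cite{Sum}]\label{t:Sum}
A smooth $G$-variety $Y$ admits an equivariant immersion into $\bP(E)$ for some finite-dimensional representation $E$ of $G$.
\end{Theorem}

This is usually stated for connected groups, where it amounts to the existence of an ample linearized line bundle. In general, take such a bundle for $G^0$ and form its norm along the finite \'etale map $[Y/G^0]\to[Y/G]$.

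\begin{Theorem}[Equivariant resolution; {\cite[Thm.~3.36, Prop.~3.9.1]{Kol}}]\label{t:res}
For a reduced $G$-variety $Y$ there is a proper birational morphism of $G$-varieties $\widetilde Y\to Y$, with $\widetilde Y$ smooth, which is an isomorphism over the smooth locus of $Y$.
\end{Theorem}

\section{Geometric motives}\label{s:gm}

For a morphism of $G$-varieties $f:Y\to X$ put $C_X(Y)=f_!1_Y$. If $f$ is smooth, put also $M_X(Y)=f_\#1_Y$. The following are the definitions of \cite{AC}.

\begin{Definition}
The category $\DM_{\gm}(\cX,\Lambda)$ is the thick subcategory of $\DM_G(X)$ generated by the objects $M_X(Y)(n)$, where $[Y/G]\to\cX$ is smooth and quasi-projective and $n\in\bZ$. The category $\Chow(\cX,\Lambda)$ consists of the retracts of finite sums of objects $C_X(Y)\tw n$, where $Y$ is smooth over $k$, $[Y/G]\to\cX$ is projective and $n\in\bZ$.
\end{Definition}

Every stack quasi-projective over $\cX$ is of the form $[Y/G]$ for a $G$-variety $Y$ over $X$. If $Y$ is smooth over $k$, then Theorem~\ref{t:Sum} gives an immersion $Y\to\bP(E)\times X$. In that case $[Y/G]\to\cX$ is projective if and only if $Y\to X$ is proper.

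\begin{Lemma}\label{l:graph}
Let $f:Y\to X$ be a morphism of $G$-varieties, with $Y$ smooth of dimension $d$. Let $\gamma:Y\to Y\times X$ be its graph and $p:Y\times X\to X$ the projection. Then
\[
C_X(Y)\tw d\simeq p_\#\gamma_*1_Y\simeq\operatorname{cofib}\Bigl(M_X\bigl(Y\times X-\gamma(Y)\bigr)\to M_X(Y\times X)\Bigr).
\]
In particular $\Chow(\cX,\Lambda)\subset\DM_{\gm}(\cX,\Lambda)$.
\end{Lemma}

\begin{proof}
We have $f=p\gamma$, where $\gamma$ is a closed immersion and $p$ is smooth of relative dimension $d$. So (D1) and (D2) give the first equivalence, and (D3) gives the second. By Theorem~\ref{t:Sum} both $Y\times X$ and $Y\times X-\gamma(Y)$ are locally closed in some $\bP(E)\times X$. Their motives are therefore among the generators of $\DM_{\gm}(\cX,\Lambda)$.
\end{proof}

\begin{Theorem}\label{t:gen}
The thick subcategory $\cC$ generated by $\Chow(\cX,\Lambda)$ is $\DM_{\gm}(\cX,\Lambda)$. It contains $C_X(Y)$ for every $G$-variety $Y$ over $X$.
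\end{Theorem}

\begin{proof}
Lemma~\ref{l:graph} gives $\cC\subset\DM_{\gm}(\cX,\Lambda)$. The category $\cC$ is stable under Tate twists, and by (D2) each $M_X(Y)$ is a shifted twist of $C_X(Y)$. So it suffices to prove the second assertion. We use induction on $\dim Y$, starting from the empty scheme. By (D3) we may assume that $Y$ is reduced.

Let $Y^\circ$ be the smooth locus of $Y$. Choose an immersion $Y^\circ\to\bP(E)$ by Theorem~\ref{t:Sum}, take the reduced closure of $Y^\circ$ in $\bP(E)\times X$, and resolve it by Theorem~\ref{t:res}. The result is a smooth $G$-variety $\widetilde Y$, proper over $X$, which contains $Y^\circ$ as a dense open subscheme. By (D3) we have cofiber sequences
\[
C_X(Y^\circ)\to C_X(\widetilde Y)\to C_X(\widetilde Y-Y^\circ),\qquad
C_X(Y^\circ)\to C_X(Y)\to C_X(Y-Y^\circ).
\]
Both right-hand terms lie in $\cC$ by induction, and $C_X(\widetilde Y)$ is a Chow motive. The first sequence gives $C_X(Y^\circ)\in\cC$, and the second then gives $C_X(Y)\in\cC$.
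\end{proof}

\begin{Remark}
Thus $\DM_{\gm}(\cX,\Lambda)$ is generated by the twists of all the $C_X(Y)$. Stability of geometric motives under $f_!$, for any morphism $f$ of $G$-varieties, follows at once.
\end{Remark}

\section{Mapping spectra and Chow groups}\label{s:map}

By \cite[Rem.~1.4]{Tot} there are representations $V$ of $G$ with an invariant open subset $U$ such that $G$ acts freely on $U$, the quotient $U/G$ is a quasi-projective scheme, and $V-U$ has arbitrarily large codimension. Let $W$ be a closed subscheme of a smooth $G$-variety $P$. By Theorem~\ref{t:Sum}, the \emph{mixed quotient} $W_U=[(W\times U)/G]$ is locally closed in a projective bundle over $U/G$, so it is a quasi-projective scheme. Moreover $P_U$ is smooth. The higher Chow groups of $[W/G]$ are defined \cite{EG} by
\[
\CH_s([W/G],j)_\Lambda=\CH_{s+\dim V}(W_U,j)_\Lambda ,
\]
for $V-U$ of large codimension; different choices are identified by smooth pull-back.

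\begin{Lemma}\label{l:approx}
If $V-U$ has codimension $>n$, then pull-back is an equivalence $\Gamma^G_W(P,n)\simeq\Gamma_{W_U}(P_U,n)$.
\end{Lemma}

\begin{proof}
By (D4) we have $\Gamma^G_W(P,n)\simeq\Gamma^G_{W\times V}(P\times V,n)$. By (D3), the restriction from this spectrum to $\Gamma^G_{W\times U}(P\times U,n)=\Gamma_{W_U}(P_U,n)$ has fiber $\Gamma^G_{W\times(V-U)}(P\times V,n)$. By \eqref{eq:lim} and base change, the fiber is a limit of spectra $\Gamma_{W'}(T,n)$ in which $T$ is smooth over $k$ and $W'$ has codimension $>n$. Each of these is zero by Theorem~\ref{t:VB}.
\end{proof}

\begin{Theorem}\label{t:conn}
Let $Y$ and $Z$ be smooth $G$-varieties proper over $X$, with quotient stacks $\cY$ and $\cZ$. Then
\begin{equation}\label{eq:map}
\Map\bigl(C_X(Y)\tw m,C_X(Z)\tw n\bigr)\simeq\Gamma^G_{Y\times_XZ}(Y\times Z,\ \dim Y+n-m).
\end{equation}
This spectrum is connective, and its $j$-th homotopy group is $\CH_{\dim\cZ+m-n}(\cY\times_\cX\cZ,j)_\Lambda$.
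\end{Theorem}

\begin{proof}
Let $g:Z\to X$ be the structure map, $q:Y\times Z\to Z$ the projection, and $d=\dim Y$. The graph of $Y\to X$ pulls back along $g$ to $Y\times_XZ\subset Y\times Z$. Hence Lemma~\ref{l:graph} gives $g^*C_X(Y)\tw d\simeq q_\#1_{Y\times_XZ}$. Since $C_X(Z)=g_*1_Z$, the adjunctions $(g^*,g_*)$ and $(q_\#,q^*)$ give \eqref{eq:map}. Now apply Lemma~\ref{l:approx} to $P=Y\times Z$, and then Theorem~\ref{t:VB} to $P_U$, which has dimension $d+\dim\cZ+\dim V$.
\end{proof}

\section{Weight structures}\label{s:w}

A \emph{weight structure} on a stable $\infty$-category $\cC$ is a pair of retract-closed full subcategories $\cC_{w\le0}$ and $\cC_{w\ge0}$, stable under $[-1]$ and $[1]$ respectively, with two properties. First, $\Hom(M,N[1])=0$ for $M\in\cC_{w\le0}$ and $N\in\cC_{w\ge0}$. Second, every object is an extension of such an $N[1]$ by such an $M$. The \emph{heart} is the intersection of the two subcategories. The weight structure is \emph{bounded} if every object lies in a shift of each of them.

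\begin{Theorem}[{\cite[Thm.~4.3.2]{Bon10}, \cite[Cor.~2.1.2]{BS}}]\label{t:Bon}
Let $\mathcal B$ be a full additive retract-closed subcategory of a stable $\infty$-category $\cC$. If $\mathcal B$ has connective mapping spectra and generates $\cC$ as a thick subcategory, then $\mathcal B$ is the heart of a unique bounded weight structure on $\cC$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\mathcal B=\Chow(\cX,\Lambda)$. It generates $\DM_{\gm}(\cX,\Lambda)$ by Theorem~\ref{t:gen}. Connectivity passes to finite sums and retracts, so it follows from Theorem~\ref{t:conn}.
\end{proof}

\begin{Remark}
As in \cite{AC}, the weight structure on $\cC=\DM_{\gm}(\cX,\Lambda)$ extends to $\Ind\cC$. Indeed, a set of compact objects stable under $[-1]$ generates a weight structure whose positive weights form its right orthogonal \cite{Pau12}. Apply this to $\cC_{w\le0}$. The two resulting classes contain $\cC_{w\le0}$ and $\cC_{w\ge0}$, and by orthogonality they contain no other objects of $\cC$.
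\end{Remark}

\section{Equivariant motives}\label{s:mot}

For $\cY,\cZ$ smooth over $k$ and projective over $\cX$, put $\Corr_r(\cY,\cZ)=\CH_{\dim\cZ+r}(\cY\times_\cX\cZ)_\Lambda$, summing over the equidimensional pieces of $\cZ$. Correspondences $a$ from $\cY_1$ to $\cY_2$ and $b$ from $\cY_2$ to $\cY_3$ are composed by the rule
\begin{equation}\label{eq:comp}
b\circ a=p_{13*}\,\delta^!(a\times b).
\end{equation}
Here $\delta^!$ is the refined Gysin map \cite[\S6.2]{Ful} of the diagonal of the middle factor. As usual in equivariant intersection theory, the operations are carried out on mixed quotients.

\begin{Definition}\label{def:CHM}
The category $\CHM(\cX,\Lambda)$ is the idempotent completion of the category of pairs $(\cY,m)$, with $\cY$ as above and $m\in\bZ$, in which $\Hom((\cY,m),(\cZ,n))=\Corr_{m-n}(\cY,\cZ)$.
\end{Definition}

Theorem~\ref{t:conn} matches the morphism groups in Theorem~\ref{B}, so it remains to match the compositions. Put $A^n_W(P)=\pi_0\Gamma^G_W(P,n)$. These groups have pull-backs, given by $u^*$, and products, given by $a\cdot b=a\otimes b$. They also have push-forwards. If $u:P\to P'$ is smooth of relative dimension $e$ and maps $W$ properly to $W'$, then $u_*a$ is the composite
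\[
1_{W'}\longrightarrow u_!1_W\xrightarrow{\ u_!a\ }u_!1_P\tw n\xrightarrow{\ \tr\ }1_{P'}\tw{n-e}.
\]

\begin{Proposition}\label{p:conv}
Let $Y_1,Y_2,Y_3$ be smooth $G$-varieties proper over $X$. Suppose that
\[
C_X(Y_1)\tw{m_1}\xrightarrow{\ \alpha\ }C_X(Y_2)\tw{m_2}\xrightarrow{\ \beta\ }C_X(Y_3)\tw{m_3}
\]
correspond to the classes $a$ and $b$ under \eqref{eq:map}. Then $\beta\alpha$ corresponds to $p_{13*}(p_{12}^*a\cdot p_{23}^*b)$, where the $p_{ij}$ are the projections of $Y_1\times Y_2\times Y_3$.
\end{Proposition}

\begin{proof}
We suppress twists. Write $Y_{ij}=Y_i\times_XY_j$ and $Y_{123}=Y_1\times_XY_2\times_XY_3$, and let $\tr_i$ be the trace of a projection with fiber $Y_i$. By the construction of \eqref{eq:map}, the adjoint of $\alpha$ is
\begin{equation}\label{eq:adj}
C_{Y_2}(Y_{12})\xrightarrow{\ a\ }C_{Y_2}(Y_1\times Y_2)\xrightarrow{\ \tr_1\ }1_{Y_2}.
\end{equation}
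Hence $\alpha$ is the restriction $C_X(Y_1)\to C_X(Y_{12})$ followed by the push-forward of \eqref{eq:adj} to $X$. The adjoint of $\beta\alpha$ is the pull-back of $\alpha$ to $Y_3$ followed by the adjoint of $\beta$. With $C=C_{Y_3}$, it is therefore
\[
C(Y_{13})\to C(Y_{123})\xrightarrow{p_{12}^*a}C(Y_1\times Y_{23})\xrightarrow{\tr_1}C(Y_{23})\xrightarrow{\ b\ }C(Y_2\times Y_3)\xrightarrow{\tr_2}1_{Y_3}.
\]
Naturality of the trace gives $b\circ\tr_1=\tr_1\circ\, p_{23}^*b$. Also $\tr_2\tr_1=\tr_1\tr_2$, since both are the trace of $Y_1\times Y_2\times Y_3\to Y_3$. So the composite equals
\[
C(Y_{13})\to C(Y_{123})\xrightarrow{p_{12}^*a\cdot p_{23}^*b}C(Y_1\times Y_2\times Y_3)\xrightarrow{\tr_2}C(Y_1\times Y_3)\xrightarrow{\tr_1}1_{Y_3}.
\]
This is \eqref{eq:adj} for the class $p_{13*}(p_{12}^*a\cdot p_{23}^*b)$.
\end{proof}

The last input is a standard fact about smooth varieties with no group action: the three operations on $A^*$ are those of intersection theory. At this point \cite{AC} appeals to \cite[\S3]{Jin}, which is written with rational coefficients. To cover every $\Lambda$ we include the usual argument by deformation to the normal cone (compare \cite[\S19.2]{Ful}).

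On smooth varieties, $u_*$ is defined for every $u$ that is proper on the support. It is functorial, commutes with smooth base change, satisfies the projection formula, and is bijective on classes with a given support when $u$ is a closed immersion \cite{Deg,Lev}. Let $\cl:\CH_{\dim P-n}(W)_\Lambda\to A^n_W(P)$ be the isomorphism of Theorem~\ref{t:VB}. If $\iota:W\to P$ is a smooth connected closed subvariety of codimension $n$, then $\cl[W]=\iota_*1$. Indeed, for $\Lambda=\bZ$ both classes generate $A^n_W(P)\cong\bZ$, and both are locally pulled back from $0\in\bA^n$ along a smooth map. So they agree up to a sign depending only on $n$, which we absorb into $\cl$.

\begin{Lemma}\label{l:cl}
On smooth quasi-projective $k$-schemes, $\cl$ commutes with push-forwards and exterior products, and $u^*\cl=\cl u^!$ for every morphism $u$.
\end{Lemma}

\begin{proof}
We may take $\Lambda=\bZ$ and evaluate on an integral cycle $[W]$. By Theorem~\ref{t:VB}, a class in $A^n$ with support of codimension $\ge n$ is determined near the generic points of its support. For push-forwards and exterior products we may thus assume that the supports are smooth. In the first case we may also assume that $v:W\to u(W)$ is finite \'etale, because both sides vanish if the dimension drops. The two assertions then follow from the properties just listed and from $v_*1=\deg v$, which can be checked after an \'etale base change splitting $v$.

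Next let $\varphi:P\to\bA^1$ be a function that vanishes identically on no component. Then
\begin{equation}\label{eq:div}
\varphi^*\cl[0]=\cl[\dv\varphi].
\end{equation}
To see this, note that $\cl[0]$ is, up to sign, the boundary of the coordinate in $H^{1,1}(\mathbf G_m,\bZ)=\mathcal O(\mathbf G_m)^\times$. So the left side of \eqref{eq:div} is additive in $\varphi$ and vanishes on units. Near a generic point of the divisor, $\varphi$ is a unit times a power of a smooth function, and for smooth functions \eqref{eq:div} is part of Theorem~\ref{t:VB}.

For pull-backs, factoring $u$ through its graph reduces us to a closed immersion $u:P'\to P$. Let $N$ be its normal bundle and $s$ the zero section. Put $W'=W\cap P'$, and let $K\subset N|_{W'}$ be the normal cone of $W'$ in $W$. Let $t:D\to\bA^1$ be the deformation of $P$ to $N$, and $\iota:N\to D$ its fiber over $0$. The closure $\widetilde W$ of $W\times\mathbf G_m$ in $D$ has fiber $K$ over $0$. Put $c=\cl[\widetilde W]$. After shrinking $D$ around the generic points of $K$, the normalization $\nu$ of $\widetilde W$ has smooth source and $c=\nu_*1$. There the projection formula and \eqref{eq:div} give
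\[
\iota_*\iota^*c=c\cdot t^*\cl[0]=\nu_*(t\nu)^*\cl[0]=\nu_*\cl[\dv(t\nu)]=\iota_*\cl[K].
\]
Hence $\iota^*c=\cl[K]$ on all of $N$. The subvariety $P'\times\bA^1$ of $D$ meets $\widetilde W$ in $W'\times\bA^1$. By homotopy invariance the restrictions of $c$ to $P'\times\{1\}$ and $P'\times\{0\}$ agree, that is, $u^*\cl[W]=s^*\cl[K]$ in $A^*_{W'}(P')$. By definition of $u^!$, the cycle $[K]$ is rationally equivalent on $N|_{W'}$ to the smooth pull-back of $u^![W]$. So $s^*\cl[K]=\cl(u^![W])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{t:conn} gives bijections
\[
\Hom\bigl(C_X(Y)\tw m,C_X(Z)\tw n\bigr)\cong\Corr_{m-n}(\cY,\cZ),
\]
which do not depend on $U$ because $\cl$ commutes with smooth pull-back. We claim that they respect composition. In the situation of Proposition~\ref{p:conv}, choose $V-U$ of codimension larger than all the degrees involved. By base change, pull-back to the mixed quotients commutes with the three operations in that proposition. By Lemma~\ref{l:cl}, $\beta\alpha$ therefore corresponds to the cycle $p_{13*}\Delta^!(a\times b)$, where
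\[
\Delta=(p_{12},p_{23}):(Y_1\times Y_2\times Y_3)_U\longrightarrow(Y_1\times Y_2)_U\times(Y_2\times Y_3)_U .
\]
This map is a smooth base change of the diagonal $\delta$ of $(Y_2)_U$. Hence $\Delta^!=\delta^!$ by \cite[Thm.~6.2(c)]{Ful}, and we obtain \eqref{eq:comp}.

Bijections that respect composition also preserve identities, so $(\cY,m)\mapsto C_X(Y)\tw m$ is a fully faithful functor. The homotopy category of $\Chow(\cX,\Lambda)$ is idempotent complete, being retract-closed in a triangulated category with countable sums. So the functor extends to a fully faithful functor on $\CHM(\cX,\Lambda)$, whose essential image consists of the retracts of the objects $C_X(Y)\tw m$. Finally,
\[
C_X(Y\sqcup Z)\simeq C_X(Y)\oplus C_X(Z),\qquad C_X(Y\times\bP^1)\simeq C_X(Y)\oplus C_X(Y)\tw{-1}.
\]
Thus every finite sum of generators of $\Chow(\cX,\Lambda)$ is a retract of a single generator, and the functor is essentially surjective.
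\end{proof}

\end{document}
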